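\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Lexp}{L_{\exp}}
\newcommand{\Tc}{\check T}
\newcommand{\T}{\mathbb T}

\title[The finite Hilbert transform on $L^\infty$]{An elementary proof that $L^\infty$ is the optimal domain of the finite Hilbert transform with values in $\Lexp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curbera, Okada and Ricker proved that the finite Hilbert transform $T\colon L^\infty\to\Lexp$ has no continuous linear extension to a larger Banach function space. We give a short proof based on Lebesgue's differentiation theorem and one integration by parts. For each $f\in L^1$ it produces an open set $A$ with $\|f\|_\infty\le\pi\|T(f\chi_A)\|_{\exp}$. We also give direct proofs of their boundedness, range and inversion results on $L^\infty$.
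\end{abstract}

\maketitle

\section{Introduction}

Functions are complex valued and, unless stated otherwise, defined on $I=(-1,1)$. The finite Hilbert transform of $f\in L^1$ is defined almost everywhere by
\[
Tf(t)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{f(x)}{x-t}\,dx .
\]
The Zygmund space $\Lexp$ consists of all $g$ such that $e^{\lambda|g|}\in L^1$ for some $\lambda>0$. Equivalently \cite[\S IV.6]{BS}, it consists of all $g$ with finite norm
\begin{equation}\label{norm}
\|g\|_{\exp}=\sup_{E\subseteq I,\ |E|>0}\ \frac{1}{|E|\log(2e/|E|)}\int_E|g| .
\end{equation}
This is the norm used in \cite{COR}, written without rearrangements. A \emph{Banach function space} is an order ideal of measurable functions that contains $L^\infty$ and carries a complete lattice norm. The \emph{optimal domain} of $T$ and its norm are
\begin{gather*}
[T,\Lexp]=\{f\in L^1: Th\in\Lexp\text{ whenever }|h|\le|f|\},\\
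\|f\|_{[T,\Lexp]}=\sup_{|h|\le|f|}\|Th\|_{\exp}.
\end{gather*}

Our main purpose is to prove the following theorem of Curbera, Okada and Ricker \cite[Theorem 6.5]{COR}, to which we add explicit constants.

\begin{theorem}\label{main}
\textup{(a)} $[T,\Lexp]=L^\infty$, and
\[
\tfrac1\pi\|f\|_\infty\le\|f\|_{[T,\Lexp]}\le4\|f\|_\infty,\qquad f\in L^\infty .
\]
The identity map is an order and bicontinuous isomorphism between these Banach function spaces.

\textup{(b)} The operator $T\colon L^\infty\to\Lexp$ has no continuous linear $\Lexp$-valued extension to a strictly larger Banach function space.
\end{theorem}

The other principal results of \cite[\S\S3--5]{COR} solve the airfoil equation $Tf=g$ in $L^\infty$, and we prove them too. Put
\[
w(x)=\sqrt{1-x^2},\qquad \Tc g=-w\,T(g/w),\qquad Qg=\frac1\pi\int_{-1}^1\frac gw .
\]
We regard $Qg$ as a constant function. Since $\int_I 1/w=\pi$, the map $Q$ is a norm-one projection of $L^\infty$ onto the constants.

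\begin{theorem}\label{inv}
\textup{(a)} $T$ and $\Tc$ map $L^\infty$ into $\Lexp$, each with norm at most $4$.

\textup{(b)} For every $f\in\Lexp$ we have $\Tc Tf=f$, $\ T\Tc f=f-Qf$ and $QTf=0$.

\textup{(c)} A function $g\in\Lexp$ lies in $T(L^\infty)$ if and only if $Qg=0$ and $\Tc g\in L^\infty$. In that case $f=\Tc g$ is the unique bounded solution of $Tf=g$.
\end{theorem}

\subsection*{The previous proof}
The boundedness of $T\colon L^\infty\to\Lexp$ is essentially Zygmund's theorem \cite{Z}. The substance of Theorem~\ref{main} is the converse direction. The only earlier proof known to me, that of \cite{COR}, combines four ingredients:
\begin{enumerate}
\item a Parseval formula for certain pairs in $L^1\times L\log L$, from \cite{CORlog};
\item equivalent descriptions, completeness and maximality of $[T,\Lexp]$, obtained by adapting arguments from \cite{CORinv} and its sequels;
\item the inequality $\|T\chi_E\|_{\exp}>1/(\pi e^2)$ for every measurable $E$ with $|E|>0$, from \cite[Theorem 3.11]{CORmeas};
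\item the duality $(L\log L)^*=\Lexp$, the uniform boundedness principle and the open mapping theorem.
\end{enumerate}

\subsection*{What is new}
We use none of (1)--(4). They are replaced by the following statement, which is proved directly from the definition of $T$.

\begin{theorem}\label{key}
For every $f\in L^1$, bounded or not, there is an open set $A\subseteq I$ such that
\[
\|f\|_\infty\le\pi\,\|T(f\chi_A)\|_{\exp}.
\]
\end{theorem}

The idea is that cutting $f$ off at a Lebesgue point $a$ creates a jump of size $f(a)$. The transform then has a logarithmic singularity with coefficient $f(a)/\pi$, and the norm \eqref{norm} dominates the modulus of that coefficient. Because this is local, one set $A$ can make such cuts at a whole sequence of points.

That a jump makes conjugate sums grow logarithmically is classical and goes back to Luk\'acs \cite{L}. Lemma~\ref{jump} below is an elementary variant of this. Evaluating $T$ to one side of the support occurs in an $L^1$ estimate in \cite[Theorem 3.4]{CORmeas}. Related converses to Zygmund's theorem, for functions with a gap in their essential range, are in \cite{SW,GMV,NV}. Norrbo and Virtanen \cite{NV} also cut at Lebesgue points, in order to localize a subharmonic comparison argument. Our proof of Theorem~\ref{key} needs none of these results.

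In \cite{COR}, Theorem~\ref{inv} is deduced from the $L\log L$ estimates of \cite{CORlog} by duality and from the $L^p$ inversion theory of \cite{OE,CORinv}. We obtain it from the substitution $x=\cos\theta$, which is classical in airfoil theory (see \cite[\S4.3]{Tr} and \cite{Y}), together with Zygmund's argument. No novelty is claimed for these two tools.

\section{The optimal domain}

\begin{lemma}\label{jump}
Let $a\in I$, and let $h\in L^1$ vanish on an interval $(a-\delta,a)\subseteq I$. Suppose that
\[
m(u):=\frac1u\int_a^{a+u}h\ \longrightarrow\ c\in\mathbb C\qquad(u\downarrow0).
\]
Then $|c|\le\pi\|Th\|_{\exp}$.
\end{lemma}

\begin{proof}
Put $\ell=1-a$ and let $0<s<\delta/2$. Since $h$ vanishes near $a-s$, the integral defining $\pi Th(a-s)$ converges absolutely. Its part over $(-1,a)$ has modulus at most $2\|h\|_1/\delta$. Integrating the remaining part by parts gives, as $s\downarrow0$,
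\[
\pi Th(a-s)=\int_0^\ell\frac{h(a+u)}{u+s}\,du+O(1)
=\int_0^\ell m(u)\,\frac{u\,du}{(u+s)^2}+O(1);
\]
the boundary term is $\ell\,m(\ell)/(\ell+s)$. The positive measure $u\,du/(u+s)^2$ on $(0,\ell)$ has total mass $\log(1/s)+O(1)$. For fixed $\eta\in(0,\ell)$, its mass on $(\eta,\ell)$ is at most $\log(\ell/\eta)$. Since $m$ is bounded on $(0,\ell]$ and tends to $c$ at $0$, it follows that
\[
\lim_{s\downarrow0}\frac{\pi Th(a-s)}{\log(1/s)}=c .
\]
We may assume $c\ne0$. If $0<b<|c|$ and $r>0$ is small, then $\pi|Th|\ge b\log(1/r)$ on $E=(a-r,a)$. By \eqref{norm},
\[
\pi\|Th\|_{\exp}\ge b\,\frac{\log(1/r)}{\log(2e/r)} .
\]
Let $r\downarrow0$ and then $b\uparrow|c|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
For each $b<\|f\|_\infty$ the set $\{|f|>b\}$ has positive measure, so it contains infinitely many Lebesgue points of $f$. Hence there are distinct Lebesgue points $a_n\in I$ with $|f(a_n)|\to\|f\|_\infty\in[0,\infty]$. Pass to a monotone subsequence. Each $a_n$ then has positive distance from the set of the others, so there are pairwise disjoint intervals $(a_n-\delta_n,a_n+\delta_n)\subseteq I$. Put
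\[
A=\bigcup_n\,(a_n,a_n+\delta_n).
\]
The function $f\chi_A$ vanishes on $(a_n-\delta_n,a_n)$ and equals $f$ on $(a_n,a_n+\delta_n)$. Lemma~\ref{jump} gives $|f(a_n)|\le\pi\|T(f\chi_A)\|_{\exp}$ for every $n$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Let $f\in[T,\Lexp]$ and take $A$ from Theorem~\ref{key}. Since $|f\chi_A|\le|f|$, we have $T(f\chi_A)\in\Lexp$. Thus $f$ is bounded and $\|f\|_\infty\le\pi\|f\|_{[T,\Lexp]}$. The reverse inclusion and the upper bound follow from Zygmund's estimate $\|Th\|_{\exp}\le4\|h\|_\infty$, which is part of Theorem~\ref{inv}(a) and is proved independently below.

The functional $\|f\|_{[T,\Lexp]}=\sup_{|\sigma|\le1}\|T(\sigma f)\|_{\exp}$ is a supremum of seminorms and is monotone in $|f|$. Being equivalent to $\|f\|_\infty$, it is a complete lattice norm.

(b) Let $X$ be a Banach function space, and let $S\colon X\to\Lexp$ be a bounded linear operator that agrees with $T$ on $L^\infty$. Given $f\in X$, apply Theorem~\ref{key} to the bounded function $f_n=\min(|f|,n)$. It gives a set $A_n$ with
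\[
\|f_n\|_\infty\le\pi\|S(f_n\chi_{A_n})\|_{\exp}\le\pi\|S\|\,\|f\|_X .
\]
The right side does not depend on $n$, so $f\in L^\infty$. Hence $X=L^\infty$.
\end{proof}

\section{Boundedness and inversion}

Identify the circle $\T$ with $(-\pi,\pi]$. For $u\in L^2(\T)$ let $Cu\in L^2(\T)$ be the conjugate function, with Fourier coefficients $-i\operatorname{sgn}(n)\hat u(n)$. By this definition $Cu$ has mean zero, $C^2u=\hat u(0)-u$, and $C$ sends even functions to odd ones and odd functions to even ones. We use the textbook formula \cite[Chapter III]{G}
\begin{equation}\label{conj}
Cu(\theta)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}u(\phi)\cot\frac{\theta-\phi}2\,d\phi\qquad\text{a.e.}
\end{equation}

For $f$ on $I$, define an even and an odd function on $\T$ by
\[
f_e(\theta)=f(\cos\theta),\qquad f_o(\theta)=\operatorname{sgn}(\theta)f(\cos\theta).
\]
Each lies in $L^2(\T)$ exactly when $f$ lies in $\mathcal H=L^2(I,dx/w)$. In that case $f$ and $f/w$ are integrable, and the mean of $f_e$ is $Qf$. H\"older's inequality gives $\Lexp\subseteq L^6\subseteq\mathcal H$, because $1/w\in L^{3/2}$.

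\begin{lemma}\label{cos}
If $f\in\mathcal H$, then $(Tf)_e=Cf_o$ and $(\Tc f)_o=-Cf_e$. In particular, $T$ and $\Tc$ map $\mathcal H$ into itself.
\end{lemma}

\begin{proof}
By parity it suffices to consider $0<\theta<\pi$. Fold the integral \eqref{conj} onto $(0,\pi)$, using
\begin{align*}
\cot\frac{\theta-\phi}2-\cot\frac{\theta+\phi}2&=\frac{2\sin\phi}{\cos\phi-\cos\theta},\\
\cot\frac{\theta-\phi}2+\cot\frac{\theta+\phi}2&=\frac{2\sin\theta}{\cos\phi-\cos\theta}.
\end{align*}
For almost every $\theta$ this gives
\begin{align*}
Cf_o(\theta)&=\frac1\pi\,\mathrm{p.v.}\!\int_0^\pi\frac{f(\cos\phi)\sin\phi}{\cos\phi-\cos\theta}\,d\phi,\\
Cf_e(\theta)&=\frac{\sin\theta}\pi\,\mathrm{p.v.}\!\int_0^\pi\frac{f(\cos\phi)}{\cos\phi-\cos\theta}\,d\phi .
\end{align*}
With $x=\cos\phi$ and $t=\cos\theta$, the right sides become $Tf(t)$ and $-\Tc f(t)$.

The substitution respects principal values. Indeed, the image of $\{|\phi-\theta|<\varepsilon\}$ differs from $\{|x-t|<\varepsilon\sin\theta\}$ by a set $D_\varepsilon$ of measure $O(\varepsilon^2)$, on which $1/|x-t|=O(1/\varepsilon)$ and $1/w=O(1)$. By the Cauchy--Schwarz inequality, $D_\varepsilon$ contributes $O(\|f\|_{L^2(D_\varepsilon)})$, which tends to $0$.
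\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
(a) We first recall Zygmund's argument \cite{Z}. Let $u$ be real on $\T$ with $|u|\le1$, and let $U,V$ be the Poisson integrals of $u,Cu$. Then $F=U+iV$ is holomorphic in the unit disc, $|U|\le1$, and $F(0)$ is real. Since $\cos1>\frac12$,
\[
\tfrac14e^{|V|}\le\cos U\cosh V=\operatorname{Re}\cos F .
\]
The right side has mean $\cos F(0)\le1$ on each circle $|z|=r<1$. By Fatou's lemma, $e^{|Cu|}$ has mean at most $4$. For complex $u$ with $|u|\le1$, apply this to the real and imaginary parts. The Cauchy--Schwarz inequality then shows that $e^{|Cu|/2}$ has mean at most $4$.

Now let $|f|\le1$ on $I$, and let $g$ be $Tf$ or $\Tc f$. By Lemma~\ref{cos}, $|g(\cos\theta)|=|Cu(\theta)|$ with $u=f_o$ or $u=f_e$. Therefore
\[
\int_Ie^{|g|/2}\,dx\le\frac12\int_{-\pi}^\pi e^{|Cu|/2}\,d\theta\le4\pi .
\]
If $E\subseteq I$ has positive measure, Jensen's inequality and $|E|\le2<e^2/\pi$ give
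\[
\frac1{|E|}\int_E|g|\le2\log\frac{4\pi}{|E|}\le4\log\frac{2e}{|E|}.
\]
Thus $\|g\|_{\exp}\le4$.

(b) For $f\in\mathcal H$, Lemma~\ref{cos} gives
\[
(\Tc Tf)_o=-C^2f_o=f_o,\qquad (T\Tc f)_e=-C^2f_e=f_e-Qf .
\]
Also $QTf$ is the mean of $(Tf)_e=Cf_o$, which is zero.

(c) If $g=Tf$ with $f\in L^\infty$, then $Qg=0$ and $\Tc g=f$ by (b). This proves necessity and uniqueness. Conversely, if $Qg=0$ and $\Tc g\in L^\infty$, then $g=T(\Tc g)\in T(L^\infty)$ by (b).
\end{proof}

This completes the proofs of Theorems~\ref{main}, \ref{inv} and \ref{key}.

\begin{remark}
The constant $\pi$ in Theorem~\ref{key} is best possible. For this remark only, we use the Stein--Weiss formula \cite{SW} for the Hilbert transform $H$ on $\mathbb R$:
\[
|\{|H\chi_E|>\lambda\}|=2|E|/\sinh(\pi\lambda),\qquad\lambda>0,\ |E|<\infty .
\]
For $E\subseteq(0,\frac1{16})$ it bounds the decreasing rearrangement of $\pi T\chi_E$ by $\log(1+\frac1{4s})$. This is at most $\log(2/s)$ for $s\le1$, and at most $1/(2\sqrt s)$ for all $s>0$. Its average over $(0,t)$ is therefore at most $\log(2e/t)$ for $t\le1$, and at most $1$ for $1\le t\le2$. So $f=\chi_{(0,1/16)}$ satisfies $\pi\|T(f\chi_A)\|_{\exp}\le1=\|f\|_\infty$ for every measurable $A$.
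\end{remark}

\end{document}
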